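# The Volterra Wishart transform formula for a real number of degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abi Jaber computed the Laplace transform of the Volterra Wishart process $XX^\top$, where $X$ is a $d\times m$ Gaussian Volterra process. His formula makes sense for real $m\ge0$. For the main classes of kernels we determine exactly which $m$ give a process. For scalar completely monotone kernels, including the rough fractional kernel, every $m\ge0$ does. For analytic kernels that are invertible on the diagonal, with $d\ge2$, the set is $\{0,1,2,\dots\}\cup[N-1,\infty)$, where $N\le\infty$ is the dimension of a minimal linear Markovian lift. For fractional kernels with $H>1/2$, or with $H<1/2$ and $d\ge2$, only integers are possible.

## 1. Introduction and results

Let $K:[0,T]^2\to\mathbb R^{d\times d}$ vanish for $s>t$, with $t\mapsto K(t,\cdot)$ continuous in $L^2$. Put
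$$C_t(s,u)=\int_t^TK(s,r)K(u,r)^\top dr,\qquad C=C_0 .$$
For $m\ge0$, a continuous matrix curve $g$ with $d$ rows, and an $\mathbb S^d_+$-valued weight $w$, put
$$L_m(C,g;w)=\det(I+2Cw)^{-m/2}\exp\big(-\langle g,w(I+2Cw)^{-1}g\rangle\big).$$
We use two kinds of weight.

* If $w=\sum w_i\delta_{t_i}$ is *atomic*, then $C$ is the block matrix $(C(t_i,t_j))$, $w$ is block diagonal, and $w(V)=\sum\operatorname{tr}(w_iV_{t_i})$.
* If $w$ is a *step function*, then $C$ is the integral operator, the determinant is Fredholm's, and $w(V)=\int\operatorname{tr}(w_sV_s)\,ds$.

In both cases $\langle\cdot,\cdot\rangle$ is the corresponding trace inner product.

Let $m$ be an integer, $W$ a $d\times m$ Brownian motion, $X_t=g(t)+\int_0^tK(t,s)\,dW_s$ and $V=XX^\top$. The main theorem of Abi Jaber [1, Theorem 3.3] is
$$\mathbb E\big[e^{-w(V)}\mid\mathcal F_t\big]=L_m(C_t,g_t;w),\qquad g_t(s)=\mathbb E[X_s\mid\mathcal F_t].\tag{1}$$
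It is stated for $w$ constant on $[t,T]$. The same Gaussian computation gives it for every weight supported in $[t,T]$.

In the Cox–Ingersoll–Ross and Wishart models, $m$ is a real drift parameter. We ask when it can be real in the Volterra setting.

**Definition.** A *Volterra Wishart process with parameters $(K,g,m)$* is an $\mathbb S^d_+$-valued process with $\mathbb Ee^{-w(V)}=L_m(C,g;w)$ for all atomic weights. The *Gindikin set* $\mathcal G(K)$ is the set of $m\ge0$ for which such a process exists with $g=0$.

Differentiating the transform shows that such a process is $L^2$-continuous, so it has a measurable version. Riemann sums then give the formula for step weights: both factors of $L_m$ converge, because they do in the Gaussian case. Conversely, for $L^1$-continuous processes the formula for step weights implies the one for atomic weights.

Write $\mathbb N=\{0,1,2,\dots\}$, $\mathcal W_N=\mathbb N\cup[N-1,\infty)$ and $\mathcal W_\infty=\mathbb N$.

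### Previous results

* Gindikin's theorem [12] says that $U\mapsto\det(I+2U)^{-m/2}$ is the Laplace transform of a law on $\mathbb S_+^r$ if and only if $m\in\mathcal W_r$. Hence $\mathbb N\subset\mathcal G(K)\subset\mathcal W_d$ whenever some $C(t,t)$ is invertible. For the classical kernel $K\equiv I_d$, the upper bound is attained [7, 13].
* Formula (1) has been extended to complex arguments and log-prices [2, 3], for squares of Gaussian processes. Günther and Overbeck [15] go beyond such squares for bounded scalar kernels. Their process is a different one, with a Riccati–Volterra transform in place of (1).
* Cuchiero and Teichmann [9] noted an obstruction to infinite-dimensional Wishart lifts. Cox, Cuchiero and Khedher [8] proved that nondegenerate Hilbert-space Wishart processes need integer $m$. This does not settle the question for the $d\times d$ process $V$, as Theorem A(ii) shows.
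* The square of fractional Brownian motion (fBm) is infinitely divisible exactly when $H\le1/2$; see [10, 11]. For $H>1/2$ this excludes only some interval $0<m<\varepsilon$.
* Brändén [6], building on Scott and Sokal [18], showed that each non-integer $m$ fails for *some* covariance matrix. Wei [19] gives general bounds on admissible exponents for a polynomial in finitely many variables. These results do not determine the set for a given process.

### New results

The *rank* $N\le\infty$ of $K$ is the least $N$ such that $K(t,s)=\alpha(t)\gamma(s)$ for $s<t$, where $\alpha$ is a continuous $d\times N$ function and $\gamma$ is a square-integrable $N\times d$ function.

**Theorem A (the formula for real $m$).**

(i) *Let $K=\alpha\gamma$ have finite rank $N$, let $m\ge N-1$, and let $g=\alpha z$ for a constant matrix $z$. Then the process $(K,g,m)$ exists. It satisfies the first identity in (1) with $g_t(s)=\alpha(s)\Xi_t^{1/2}$, where $\Xi$ is an adapted $\mathbb S^N_+$-valued Markov process.*

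(ii) *Let $d=1$ and $K(t,s)=k(t-s)$, with $k\neq0$ completely monotone and locally square integrable. Then $(K,g,m)$ exists for every $m\ge0$ if $g$ is constant. It also exists for every continuous $g$ with $j$ columns and every real $m\ge j$. In the second case, for weights supported in $[t,T]$,*
$$\mathbb E\big[e^{-w(V)}\mid\mathcal F_t\big]=L_m(C_t,g_t;w)\,e^{-w(v_t)}.\tag{2}$$
*Here $g_t(s)=g(s)+\int_0^tk(s-r)\,dW_r$ for a $1\times j$ Brownian motion $W$. The random curves $v_t(\cdot)\ge0$ have independent increments in $t$, and $V$ is adapted to the completed filtration $(\mathcal F_t)$ of $(W_t,v_t)$. If $m=j$, then $v=0$ and (2) is (1).*

Now let $X=\int K\,dW$ have a single column. We say that $K$ has *tangent exponents* $(H_1,\dots,H_q)\in(0,1)^q$ if there are $t_0\in(0,T)$ and a $q\times d$ matrix $R$ such that $Y=RX$ has the following property. As $\varepsilon\to0$, the processes
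$$x\mapsto\varepsilon^{-H_c}\big(Y^c_{t_0+\varepsilon x}-Y^c_{t_0}\big),\qquad c=1,\dots,q,$$
converge in finite-dimensional laws to nonzero multiples of independent two-sided fBms with indices $H_c$, and their covariances with $Y_{t_0}$ tend to $0$.

**Theorem B (the exact range).**

(i) *Suppose $K$ has a tangent exponent $H>1/2$, or a pair of tangent exponents $H_1\le H_2\le1/2$ with $H_1<1/2$. Then $\mathcal G(K)=\mathbb N$.*

(ii) *Let $d\ge2$. Suppose that on $s\le t$ the kernel $K$ is the restriction of a real-analytic function on $[0,T]^2$, and that $K(t,t)$ is invertible for all $t$. Then $\mathcal G(K)=\mathcal W_N$, where $N\le\infty$ is the rank of $K$.*

**Corollary.**

(a) *For $K(t,s)=\operatorname{diag}\big((t-s)^{H_c-1/2}\big)_{c\le d}$ with $H_c\in(0,1)$,*
$$\mathcal G(K)=\begin{cases}[0,\infty)&\text{if } d=1 \text{ and } H_1\le1/2,\\ \mathcal W_d&\text{if all }H_c=1/2,\\ \mathbb N&\text{otherwise.}\end{cases}$$
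*The same holds when the components of $X$ are independent fBms.*

(b) *Let $d\ge2$ and $K(t,s)=\sum_{i=1}^nc_ie^{-x_i(t-s)}$, with distinct real $x_i$ and $\sum c_i$ invertible. Then $\mathcal G(K)=\mathcal W_N$ with $N=\sum_i\operatorname{rank}c_i$.*

Theorem B is the main new result. Theorem A supplies the matching constructions by classical methods: (i) follows from Bru's theory, and (ii) uses the Griffiths–Bapat expansion [14, 5].

The idea behind Theorem B is as follows. Exponential tilting shows that existence depends only on the off-diagonal blocks of the inverse covariance. We constrain the process to an oscillating frame, which cancels its long-range interaction. A small non-oscillating correction to the frame then creates an interaction of our choice. We choose one to which Gindikin's theorem applies.

## 2. Good quadratic forms

Fix $m\ge0$. Consider finitely many *sites* $i$, each carrying a vector variable $x_i$. A *potential* is a block-diagonal quadratic form $\sum x_i^\top w_ix_i$, of any sign.

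A covariance matrix $\Sigma$ is *admissible* if there is a random block-diagonal $V\ge0$ with
$$\mathbb Ee^{-\operatorname{tr}(wV)}=\det(I+2\Sigma w)^{-m/2}\tag{3}$$
for all potentials $w\ge0$. A quadratic form $A$ is *good* if $(A+D)^{-1}$ is admissible for some potential $D$ with $A+D>0$. If $m\in\mathcal G(K)$, every matrix $(C(t_i,t_j))$ is admissible.

**Lemma 1.**

(a) *Admissibility is preserved by limits, by $\Sigma\mapsto b\Sigma b^\top$ for block-diagonal $b$ with rectangular blocks, and by Gaussian conditioning on $x_i=0$. Moreover, (3) extends to all potentials with $I+2\Sigma^{1/2}w\Sigma^{1/2}>0$.*

(b) *If $A$ is good, then $(A+D)^{-1}$ is admissible for every potential $D$ with $A+D>0$.*

(c) *Goodness is preserved by adding potentials, positive scaling, limits, and substitutions $x_i=b_iy_i$ with $0\le\dim y_i\le\dim x_i$. For positive definite forms it is also preserved by minimising over some of the sites.*

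*Proof.* (a) For limits, use the continuity theorem for Laplace transforms. For $b\Sigma b^\top$, use $bVb^\top$.

To extend (3), write $w=w_+-w_-$ with $w_\pm\ge0$. Under the finite measure $e^{-\operatorname{tr}(w_+V)}\mathbb P$, the nonnegative variable $\operatorname{tr}(w_-V)$ has Laplace transform
$$z\mapsto\det\big(I+2\Sigma(w_++zw_-)\big)^{-m/2},\qquad z\ge0 .$$
This function is analytic near $[-1,\infty)$. The abscissa of convergence of the Laplace transform of a positive measure is a singularity [20, Ch. II, §5]. Hence the identity holds at $z=-1$.

Tilting the law of $V$ by $e^{-\operatorname{tr}(wV)}$ now shows that $(I+2\Sigma w)^{-1}\Sigma$ is admissible. Taking $w=\lambda|x_i|^2$ and $\lambda\to\infty$ gives conditioning.

(b) Apply this tilt with $2w$ equal to the difference of the two potentials.

(c) Potentials, scaling, limits and invertible substitutions follow from (a) and (b). Minimising over sites deletes them from the covariance. To restrict $x_i$ to a subspace, add $\lambda$ times the squared distance to it and let $\lambda\to\infty$. This covers injective $b_i$, and the remaining $b_i$ are limits of injective ones. ∎

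The next lemma is a version of Brändén's argument [6].

**Lemma 2.** *Let $A\ge0$ be good, with kernel $E$ of dimension $r$. If every quadratic form on $E$ is the restriction of a potential, then $m\in\mathcal W_r$. In particular, if all forms on scalar sites are good, then $m\in\mathbb N$.*

*Proof.* The orthogonal projection onto $E$ equals $\lim_{\varepsilon\to0}\varepsilon(A+\varepsilon I)^{-1}$, so it is admissible. Let $V$ be the corresponding random matrix.

Choose potentials $w_U$, linear in $U$, with $w_U|_E=U$. Define a random symmetric operator $Z$ on $E$ by $\operatorname{tr}(UZ)=\operatorname{tr}(w_UV)$. By Lemma 1(a),
$$\mathbb Ee^{-\operatorname{tr}(UZ)}=\det(I+2U)^{-m/2}\le1\qquad\text{for all }U\ge0.$$
This bound forces $Z\ge0$ almost surely, and Gindikin's theorem gives $m\in\mathcal W_r$.

For the last claim, fix any $r$ and choose vectors $v_i\in\mathbb R^r$ such that the $v_iv_i^\top$ span the symmetric matrices. Take any $A\ge0$ with kernel $\{(v_i^\top z)_i:z\in\mathbb R^r\}$. ∎

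**Lemma 3.** *Let $J(u,s)$ be a square-matrix kernel, analytic for $s<u$ in some interval. Suppose its integral operator has infinite rank on every rectangle in that region. Let $I_1<\dots<I_r$ be disjoint compact subintervals and $B$ a symmetric $r\times r$ matrix. Then there are vector-valued step functions $b_a$ on $I_a$ with*
$$\iint b_a(u)^\top J(u,s)b_{a'}(s)\,ds\,du=B_{aa'}\qquad(a>a').$$

*Proof.* Put $h_a=\int J(\cdot,s)b_a(s)\,ds$, which is analytic to the right of $I_a$. We choose the $b_a$ successively, keeping $h_1,\dots,h_a$ linearly independent on $I_r$ as long as $a<r$.

By analyticity, $h_1,\dots,h_{a-1}$ are also independent on $I_a$. So the equations $\int b_a^\top h_{a'}=B_{aa'}$, $a'<a$, define a nonempty affine space of step functions of finite codimension. If $a<r$, its image under $b_a\mapsto h_a|_{I_r}$ is infinite dimensional. Hence independence can be maintained. ∎

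## 3. Proof of Theorem B(i)

Let $m\in\mathcal G(K)$. By Lemma 2 it suffices to show that every symmetric matrix is good on scalar sites. In the first case of the theorem there is one component, with $H_1=H$. In the second there are two.

### Step 1. A lattice model

For integers $h\ge1$ and any constants $\kappa_c>0$, put
$$\omega_c(h)=\kappa_c\cdot\begin{cases}h^{-2H_c-2},&H_c<1/2,\\ \mathbf 1_{h=1},&H_c=1/2,\\ -h^{-2H_c-2},&H_c>1/2.\end{cases}$$
We claim that on every finite set of integer sites the form
$$-\sum_c\sum_{i\ne j}\omega_c(|i-j|)\,x_i^cx_j^c\tag{4}$$
is good.

Condition on $Y_{t_0}=0$, rescale, and let $\varepsilon\to0$. By Lemma 1(a), the covariance of the independent fBms at any finite set of times is admissible.

Consider one fBm $B$ with index $H\ne1/2$. Put $\nu=2H+1$ and
$$1/p(\xi)=\sum_{n\in\mathbb Z}|\xi+2\pi n|^{-\nu}.$$
Up to a constant, the spectral representation identifies $B_l$, $l\in\mathbb Z$, with $e^{il\xi}-1$ in $L^2([-\pi,\pi],d\xi/(2\pi p))$. These functions have dense span. Indeed, if $F$ is orthogonal to all of them, then $F(\xi)(1-e^{-i\xi})/p(\xi)$ is integrable and has zero Fourier coefficients.

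For $j\ne0$, the functions $\eta_j=p\,e^{ij\xi}$ satisfy $\langle\eta_j,B_l\rangle=\delta_{jl}$ and $\langle\eta_j,\eta_l\rangle=\hat p(j-l)$. So for a finite set $S\not\ni0$, the $\eta_j$ with $j\in S$ span the orthogonal complement of $\{B_l:l\notin S\}$. The projections of the $B_j$, $j\in S$, onto this complement form the dual basis. Thus the covariance of $(B_j)_{j\in S}$ given $(B_l)_{l\notin S}$ is the inverse of $(\hat p(j-l))_{j,l\in S}$.

The function $p$ is smooth away from $2\pi\mathbb Z$. Near $0$, the $k$-th derivative of $p(\xi)-|\xi|^\nu$ is $O(|\xi|^{2\nu-k})$ for every $k$. Cut this remainder off smoothly at $|\xi|\approx1/|n|$ and integrate by parts. Together with the Fourier transform of $|\xi|^\nu$, this gives
$$\hat p(n)=-\pi^{-1}\Gamma(\nu+1)\cos(\pi H)\,|n|^{-\nu-1}+O(|n|^{-2\nu-1}).$$

Take $S=\{L,2L,\dots,ML\}$. Condition each component with $H_c\ne1/2$ on its values on $\mathbb Z\setminus S$; this is a limit of finite conditionings. Leave a Brownian component unconditioned, so that its inverse covariance is tridiagonal with constant negative off-diagonal entries.

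Now remove the diagonal of the inverse covariance, rescale each component, and let $L\to\infty$. This gives (4) on $\{1,\dots,M\}$. Translation and restriction give it on every finite set.

### Step 2. An oscillating frame

Put $\Psi_c(\xi)=2\sum_{h\ge1}\omega_c(h)(1-\cos h\xi)$. For an angle $\theta\in(0,\pi]$, let $\Phi_c=\Psi_c-\Psi_c(\theta)$, $u_j^1=\cos j\theta$ and $u_j^2=\sin j\theta$. For finitely supported real sequences $\phi$, define
$$Q(\phi)=\sum_c\frac1{2\pi}\int_{-\pi}^\pi\Phi_c(\xi)\,\big|\widehat{u^c\phi}(\xi)\big|^2d\xi .$$
The off-diagonal entries of $Q$ are $-\sum_c\omega_c(|i-j|)u_i^cu_j^c$. We claim that $\theta$ and the $\kappa_c$ can be chosen so that
$$Q(\phi)\asymp\sum_j(\phi_{j+1}-\phi_j)^2,\tag{5}$$
where $\asymp$ denotes two-sided bounds with positive constants.

*Case $H>1/2$.* Take $\theta=\pi$ and $\kappa_1=1$. With $\beta=2H+2$,
$$\Psi_1'(x)=-2\sum_{h\ge1} h^{1-\beta}\sin hx=-\frac{\sin x}{\Gamma(\beta-1)}\int_0^\infty\frac{t^{\beta-2}\,dt}{\cosh t-\cos x},\qquad 0<x<2\pi.$$
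So $\Psi_1$ has a unique minimum on the circle, at $\pi$, and this minimum is nondegenerate. Hence $\Phi_1(\pi+\xi)\asymp\xi^2$ on $[-\pi,\pi]$, which gives (5).

*Case $H_1\le H_2\le1/2$.* For $2<\beta<3$, the expansion of the polylogarithm gives, near $0$,
$$\sum_{h\ge1}h^{-\beta}(1-\cos hx)=c_\beta|x|^{\beta-1}+\text{an analytic function},\qquad c_\beta>0.$$
So each $\Psi_c$ is even and $C^1$, is smooth and positive on $(0,\pi]$, and is strongly convex on $[-3\eta,3\eta]$ for some $\eta\in(0,1)$. The same is clear when $H_c=1/2$.

Choose $\theta\in(0,\eta)$ with $\Psi_c(\theta)<\min_{[\eta,\pi]}\Psi_c$ for both $c$. Then choose $\kappa_c$ so that $\Psi_c'(\theta)=1$. For all $c,c'$ we obtain
$$\Phi_c(\theta+\xi)+\Phi_{c'}(\theta-\xi)\asymp\xi^2\qquad(|\xi|\le\pi).$$
Indeed, for $|\xi|\le2\eta$ the linear terms cancel and strong convexity gives the lower bound. For $|\xi|\ge2\eta$ both terms are positive. Smoothness at $\theta$ gives the upper bound.

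Bound both $\Phi_c$ below by their minimum and above by their maximum. For any even continuous periodic $\Phi$,
$$\sum_{c=1}^2\int\Phi\,|\widehat{u^c\phi}|^2=\frac12\int\big(\Phi(\theta+\xi)+\Phi(\theta-\xi)\big)|\hat\phi(\xi)|^2d\xi .$$
This proves (5).

### Step 3. Prescribing the interaction

Fix a symmetric $r\times r$ matrix $B$ and put $\beta=2H_1+2>2$. For large $n$, consider the blocks
$$S_a=\{j\in\mathbb Z:|j-4an|<n\},\qquad a=1,\dots,r.$$
For $\phi$ supported in one block, put $\|\phi\|^2=n\sum_j(\phi_{j+1}-\phi_j)^2$. Then
$$\sum_j|\phi_{j+1}-\phi_j|\le\sqrt2\,\|\phi\|,\qquad|\phi_i-\phi_j|\le\|\phi\|\,|(i-j)/n|^{1/2}.\tag{6}$$

Let $\chi_a^n$ minimise $Q$ among the $\phi$ supported in $S_a$ with $\phi_{4an}=1$. By (5) and comparison with a tent function, $\|\chi^n_a\|=O(1)$. By (6) and Arzelà–Ascoli, we may pass to a subsequence along which $\chi_a^n(j)-\chi_a(j/n)\to0$ uniformly. Here $\chi_a$ is continuous and $\chi_a(4a)=1$.

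Choose compact intervals $I_a$ around $4a$ on which $\chi_a>1/2$. The functions $u\mapsto(u-s)^{-\beta}$ for distinct $s$ are linearly independent, because their singularities differ. So Lemma 3 applies to this kernel. Dividing its step functions by the $\chi_a$, we get a bounded piecewise continuous $b$, supported in $\bigcup I_a$, with
$$-\omega_1(1)\int_{I_a}\int_{I_{a'}}\frac{\chi_a(x)b(x)\,\chi_{a'}(y)b(y)}{|x-y|^\beta}\,dy\,dx=B_{aa'}\qquad(a\ne a').\tag{7}$$

In (4), on the sites $\bigcup S_a$, substitute $x_j^c=f_j^c\phi_j$, where
$$f_j^1=u_j^1+\frac{\log n}{n}\,b(j/n),\qquad f_j^2=u_j^2 .$$
Let $\phi^a$ be the part of $\phi$ in $S_a$. Up to a potential, the resulting good form is
$$\mathcal A(\phi)=\sum_aA_a(\phi^a)+\sum_{a\ne a'}J(\phi^a,\phi^{a'}),$$
where
$$A_a(\phi)=Q(\phi)+\sum_{i<j\text{ in }S_a}\omega_1(j-i)\,(f_i^1f_j^1-u_i^1u_j^1)(\phi_i-\phi_j)^2,$$
$$J(\phi,\psi)=-\sum_{c,i,j}\omega_c(|i-j|)f_i^cf_j^c\phi_i\psi_j .$$

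*Within a block.* We have $\sum_i(\phi_{i+h}-\phi_i)^2\le h^2\sum_i(\phi_{i+1}-\phi_i)^2$. Since $\beta>2$,
$$\frac{\log n}n\sum_{h\le2n}h^{2-\beta}\to0.$$
So (5) gives $A_a=(1+o(1))Q$, uniformly in $\phi$.

Let $\tilde\chi_a$ minimise $A_a$ under the same constraint as $\chi_a^n$. Then $Q(\tilde\chi_a-\chi_a^n)=Q(\tilde\chi_a)-Q(\chi_a^n)=o(1/n)$. Hence $\|\tilde\chi_a-\chi^n_a\|\to0$.

*Between blocks.* The partial sums of $u^c_j$ are bounded. Summation by parts and (6) therefore give
$$\Big|\sum_j\phi_ju_j^cF(j/n)\Big|\le \text{const}\cdot\|\phi\|\,\|F\|_{C^1}.$$
For $i,j$ in different blocks, $n^\beta\omega_c(|i-j|)$ is a function of $(i/n,j/n)$ with uniformly bounded $C^2$ norm, because $H_1\le H_c$. Apply the last inequality in each variable that carries a factor $u^c$. With $\varepsilon_n=n^{-\beta}\log^2n$, this yields
$$\frac{J(\phi,\psi)}{\varepsilon_n}=-\frac{\omega_1(1)}{n^2}\sum_{i,j}\frac{\phi_ib(i/n)\,\psi_jb(j/n)}{|i/n-j/n|^\beta}+O\Big(\frac{\|\phi\|\|\psi\|}{\log n}\Big).$$
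Hence $J(\phi,\psi)=O(\varepsilon_n\|\phi\|\|\psi\|)$. By (7), $J(\tilde\chi_a,\tilde\chi_{a'})=\varepsilon_n(B_{aa'}+o(1))$.

*Conclusion.* Since $A_a\asymp\|\cdot\|^2/n$ and $n\varepsilon_n\to0$, the form $\mathcal A$ is positive definite for large $n$. Write $\phi^a=z_a\tilde\chi_a+\rho_a$ with $\rho_a(4an)=0$, and put $\|\rho\|^2=\sum\|\rho_a\|^2$. Then
$$\mathcal A(\phi)=\sum_az_a^2A_a(\tilde\chi_a)+\sum_{a\ne a'}z_az_{a'}J(\tilde\chi_a,\tilde\chi_{a'})+\sum_aA_a(\rho_a)+O\big(\varepsilon_n(|z|\|\rho\|+\|\rho\|^2)\big).$$
The minimum over $\rho$ of the last two terms is $O(n\varepsilon_n^2)|z|^2=o(\varepsilon_n)|z|^2$.

So minimising over all sites except the block centres gives a good form with off-diagonal entries $\varepsilon_n(B_{aa'}+o(1))$. Divide by $\varepsilon_n$, adjust the diagonal, and let $n\to\infty$. Thus $B$ is good. ∎

## 4. Proof of Theorem B(ii)

The inclusion $\mathcal W_N\subset\mathcal G(K)$ follows from the Gaussian construction and Theorem A(i), proved in Section 5. For the converse, let $m\in\mathcal G(K)$.

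Put $\tau=T/2$ and $\mathcal H=H^1_0([0,\tau];\mathbb R^d)$. A bounded coercive form $\mathcal E$ on $\mathcal H$ has *traces*
$$\mathcal E_S(x)=\min\{\mathcal E(f):f|_S=x\},\qquad S\subset(0,\tau)\text{ finite}.$$
Call $\mathcal E$ good if all its traces are good. A potential now means $\int f^\top D(dt)f$, for a finite symmetric matrix-valued measure $D$. We use two facts.

* **Limits.** A strong operator limit of uniformly bounded, uniformly coercive good forms is good. Indeed, the inverse operators converge strongly, and $\mathcal E_S^{-1}=\mathrm{ev}_S\,\mathcal E^{-1}\mathrm{ev}_S^*$, where $\mathrm{ev}_S$ is evaluation on $S$.
* **Potentials.** Adding a potential preserves goodness if the sum is coercive. For finitely supported $D$, enlarge $S$ and use Lemma 1. A general potential is a norm limit of these, because the unit ball of $\mathcal H$ is equicontinuous.

We may therefore call any form good if it becomes coercive and good after adding a potential.

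### Step 1. A normal form

Replacing $X_t$ by $K(t,t)^{-1}X_t$, we may assume $K(t,t)=I$. The inverse covariances of $X$ are the traces of the Cameron–Martin energy $\int_0^T|\xi|^2$ of the path $f(t)=\int_0^tK(t,s)\xi(s)\,ds$.

We have $f'=\xi+\int_0^t\partial_tK(t,s)\xi(s)\,ds$. This Volterra equation has an analytic resolvent: the Neumann series converges uniformly on $\Omega\times\Omega$ for a small convex complex neighbourhood $\Omega$ of $[0,T]$. Solving it and integrating by parts gives
$$\xi(t)=f'(t)-\Lambda(t)f(t)-\int_0^t\ell(t,s)f(s)\,ds,\tag{8}$$
with $\Lambda$ analytic on $[0,T]$ and $\ell$ analytic on the square. The map $\xi\mapsto f$ is an isomorphism from $L^2$ onto $\{f\in H^1:f(0)=0\}$.

Change frame by the orthogonal matrices $O(t)$ solving $O'=\frac12(\Lambda-\Lambda^\top)O$. This lets us assume that $\Lambda$ is symmetric.

Let $n\le\infty$ be the rank of $\ell$. By analyticity it is the same on every rectangle. If $n<\infty$, write $\ell(t,s)=\psi_0(t)\varphi(s)^\top$, where the $d\times n$ factors are analytic and their columns are linearly independent functions. Then $(f,\int_0^t\varphi^\top f)$ solves a linear ODE of dimension $d+n$ driven by $\xi$, so $N\le d+n$.

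**It therefore suffices to prove $m\in\mathcal W_{d+n}$.** For $n=0$ this is Gindikin's theorem, so assume $n\ge1$.

Impose $f(\tau)=0$ and minimise over the continuation of $f$ to $[\tau,T]$. This gives the good form $\int_0^\tau|\xi|^2$ on $\mathcal H$. Expand (8) and integrate by parts. Up to a potential, this form is
$$\int_0^\tau|f'|^2+\mathcal J(f),\qquad\mathcal J(f)=2\iint_{s<u}f(u)^\top J(u,s)f(s)\,ds\,du.\tag{9}$$
Here $J(\cdot,s)=\mathcal D\ell(\cdot,s)$, where
$$(\mathcal Dh)(u)=h'(u)+\Lambda(u)h(u)+\int_u^\tau\ell(t,u)^\top h(t)\,dt .$$
A solution of $\mathcal Dh=0$ is determined by $h(\tau)$. So if $n=\infty$, the analytic kernel $J$ has infinite rank.

If $n<\infty$, then $J(u,s)=\psi(u)\varphi(s)^\top$ with $\psi=\mathcal D\psi_0$. We now show that, after a modification that preserves goodness, *the columns of $\psi$ are also linearly independent*.

Normalise $\int_0^\tau\varphi^\top\varphi=I$ and put $p=\int_0^\tau\varphi^\top f$. The continuation of $f$ with $\xi=0$ on $[\tau,T]$ has the form $G(t)p$, with $G$ analytic. By (8), $Gv\equiv0$ implies $\psi_0v\equiv0$, and hence $v=0$. By analyticity and compactness, there are finitely many $t_j\in(\tau,T)$ and $e_j\in\mathbb R^d$ such that, for all unit vectors $v,v'$,
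$$(e_j^\top G(t_j)v)\,(e_j^\top G(t_j)v')\ne0\quad\text{for some }j.\tag{10}$$

Before minimising over the continuation, add the potential $\sum w_j(e_j^\top f(t_j))^2$, with $w$ in a small open ball about $0$. This adds a term $p^\top P(w)p$ to (9), with $P$ smooth and symmetric. So it replaces $\psi$ by $\psi+\varphi P(w)$.

Differentiating the minimum gives $\partial_jP=\gamma_j\gamma_j^\top$, where $\gamma_j(w)^\top p$ is the value of $e_j^\top f(t_j)$ at the minimiser. Since $\gamma_j(0)^\top=e_j^\top G(t_j)$, property (10) holds for the $\gamma_j(w)^\top$ if the ball is small enough.

Choose $w$ in the ball at which $\int_0^\tau\varphi^\top\psi+P(w)$ has maximal rank. Suppose this matrix were singular, with unit right and left null vectors $v$ and $v'$. Its rank is locally constant, which forces $v'^\top(\partial_jP)v=0$ for all $j$. This contradicts (10). So the matrix is invertible, and $\psi+\varphi P(w)$ has independent columns. We rename it $\psi$.

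### Step 2. A discrete chain

Let $I_1<\dots<I_r$ be disjoint compact intervals in $(0,\tau)$. Let $b$ be any $d\times d$ step function supported in their union, and let $c_0,\dots,c_r\ge0$. We claim that, with $x_0=x_{r+1}=0$, the form
$$\sum_{a=0}^rc_a|x_{a+1}-x_a|^2+\mathcal J\Big(\sum_{a=1}^r\mathbf 1_{I_a}\,b\,x_a\Big)\tag{11}$$
is good. By taking limits, we may assume that all $c_a>0$.

For a matrix function $M$, put $\mathcal E_M(y)=\int|My'|^2+\mathcal J(My)$.

Suppose first that $M$ is continuous and invertible, and that $M'=ZM$ for a symmetric step function $Z$. With $f=My$ we have $My'=f'-Zf$. Also $\int|f'-Zf|^2-\int|f'|^2$ is a potential. So $\mathcal E_M$ is good by (9).

Every real matrix of positive determinant is a finite product of positive definite symmetric matrices [4]. Hence every step function $M$ with $\det M>0$ is an a.e. limit of paths of the preceding type, uniformly bounded together with their inverses. Add a large multiple of $\int|y|^2$ and take the strong limit. Thus $\mathcal E_M$ is good for every such step function.

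Let $O(t)$ be a periodic step function that spends equal time at each diagonal $\pm1$ matrix of determinant $1$. Since $d\ge2$, its mean is zero. Let $G_0,\dots,G_r$ be the gaps that the $I_a$ leave in $[0,\tau]$. Put $\rho_R=R$ on $\bigcup I_a$ and $\rho_R=(c_a|G_a|)^{1/2}$ on $G_a$. Take
$$M(t)=b(t)+\rho_R(t)\,O(\nu t).$$
For large $R$ we have $\det M>0$ and $|My'|^2=(1+O(1/R))\rho_R^2|y'|^2$, uniformly in $\nu$.

For fixed $R$, $M$ converges weakly to $b$ as $\nu\to\infty$. The form $\mathcal J$ is compact on $L^2$, and the unit ball of $\mathcal H$ is precompact in the uniform norm. So $\mathcal J(My)\to\mathcal J(by)$ uniformly on that ball.

Put $D(y)=\lambda\int_{\bigcup I_a}|y|^2$, with $\lambda$ so large that $\mathcal J(by)+D(y)\ge0$. For $\nu=\nu(R)$ large enough,
$$\mathcal E_M(y)+D(y)=(1+O(1/R))\Big(\int\rho_R^2|y'|^2+\mathcal J(by)+D(y)\Big).$$
Take the trace at one point of each $I_a$ and let $R\to\infty$. Bounded energy forces the oscillation of $y$ on each $I_a$ to be $O(1/R)$. On the gaps the optimal $y$ is affine. So the traces converge to (11) plus a potential, which proves the claim.

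### Step 3. Conclusion

If $n=\infty$, take all $c_a=0$ and restrict each $x_a$ to a line. By Lemma 3, every form on scalar sites is good. Lemma 2 gives $m\in\mathbb N$.

Now let $n<\infty$. In (11), the term coupling sites $a>a'$ through $\mathcal J$ is $2\langle q_a,p_{a'}\rangle$, where
$$p_a=\int_{I_a}\varphi^\top b\,x_a,\qquad q_a=\int_{I_a}\psi^\top b\,x_a .$$
By the choice of $b$, the map $x_a\mapsto(p_a,q_a)$ can be any linear map into
$$\mathcal K=\{(v,v'):\varphi v+\psi v'\equiv0\}^\perp\subset\mathbb R^{2n}.$$
By analyticity, this space does not depend on $I_a$. Both of its projections to $\mathbb R^n$ are onto, by Step 1. Choose linear maps $S,S'$ with $(v,Sv)\in\mathcal K$ and $(S'v,v)\in\mathcal K$ for all $v$.

There is a decomposition $\mathbb R^n=U_1\oplus\dots\oplus U_h$ with $\dim U_i\le2$ and
$$\langle Sv,v'\rangle=0\qquad(v\in U_i,\ v'\in U_j,\ i>j).$$
Indeed, a nonzero bilinear form is nondegenerate on some line or, if it is alternating, on some plane. Take this subspace as $U_1$ and continue in its complement $\{v:\langle Sv,U_1\rangle=0\}$. If the form is zero, any decomposition into lines works.

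Use $h+k+1$ intervals and a parameter $\eta>0$.

* Restrict the first $h$ sites to variables $\zeta_i\in U_i$, which is possible since $d\ge2$. Give them $(p,q)=\eta^{-1}(\zeta_i,S\zeta_i)$.
* Let the remaining sites carry $y_0,\dots,y_k\in\mathbb R^d$. Give them $(p,q)=\eta(S'\Gamma_ay_a,\Gamma_ay_a)$, for arbitrary $n\times d$ matrices $\Gamma_a$.
* Take $c=1$ between consecutive $y$-sites and $c=0$ elsewhere.

The $\zeta$-sites do not interact with each other. The $\mathcal J$-interactions between $y$-sites are $O(\eta^2)$. Remove potentials, let $\eta\to0$, and write $\zeta=\sum\zeta_i$. This shows that
$$\sum_{a=1}^k|y_a-y_{a-1}|^2+2\sum_{a=0}^k\langle\Gamma_ay_a,\zeta\rangle\tag{12}$$
is good for all $k$ and all $\Gamma_a$.

Every linear functional of $(y,\zeta)\in\mathbb R^{d+n}$ with nonzero $y$-part has the form $e^\top(y+L\zeta)$. So there are $d\times n$ matrices $L_0=0,L_1,\dots,L_k$ such that the squares $(e^\top(y+L_a\zeta))^2$, $e\in\mathbb R^d$, span all quadratic forms on $\mathbb R^{d+n}$.

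The form $\sum_a|(L_a-L_{a-1})\zeta|^2$ is then positive definite. Multiplying all $L_a$ on the right by one invertible matrix, we may assume that it equals the potential $\sum|\zeta_i|^2$. Then
$$\sum_{a=1}^k\big|(y_a-L_a\zeta)-(y_{a-1}-L_{a-1}\zeta)\big|^2$$
is of type (12) up to a potential, so it is good. It is nonnegative, and its kernel $\{y_a=y_0+L_a\zeta\}$ has dimension $d+n$. By the choice of the $L_a$, every quadratic form on this kernel is the restriction of a potential. Lemma 2 gives $m\in\mathcal W_{d+n}$. ∎

## 5. Proof of Theorem A

### Part (i)

For $m\ge N-1$ and $\Sigma,\Omega\in\mathbb S^N_+$, there is a law on $\mathbb S_+^N$ with Laplace transform
$$U\mapsto\det(I+2\Sigma U)^{-m/2}\exp\big(-\operatorname{tr}(U(I+2\Sigma U)^{-1}\Omega)\big).$$
See [7, 13]; singular $\Sigma$ follows by a limit. Use this law as the transition from $\Xi_s=\Omega$ to $\Xi_t$, with $\Sigma=\int_s^t\gamma\gamma^\top$.

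Iterating these transitions gives joint Laplace transforms of the form $\Delta^{-m/2}e^{-\operatorname{tr}(P\Omega)}$, where $\Delta$ and $P$ depend on neither $m$ nor $\Omega$. For integer $m\ge N$, the transitions are those of $ZZ^\top$ with $dZ=\gamma\,dW$. This identifies $\Delta$ and $P$.

Hence the Chapman–Kolmogorov equations hold for every $m\ge N-1$. So does (1), for $V_t=\alpha(t)\Xi_t\alpha(t)^\top$ and $\Xi_0=zz^\top$. ∎

### Part (ii)

**Discretisation.** Let $h=T/n$, $k_l=h^{-1}\int_{lh}^{(l+1)h}k$, and
$$X_i^h=\sum_{l=1}^ik_{i-l}(B_{lh}-B_{(l-1)h}),\qquad1\le i\le n,$$
where $B$ is a scalar Brownian motion. This is the projection of $\int_0^{ih}k(ih-r)\,dB_r$ onto the span of the increments. So its covariance converges to $C$ as $h\to0$.

Likewise, its covariance conditioned on $X_l^h=0$ for $lh\le t$ converges to $C_t$. Let $A$ be the inverse covariance of $X^h$. The conditioned vector has inverse covariance $A_t$, the principal submatrix of $A$ on the indices with $lh>t$.

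**Signs of $A$.** We use an operator form of Kaluza's argument [16]. By Bernstein's theorem, $k_l/k_0=\langle e,D^le\rangle$ for a unit vector $e$ and an operator $0\le D\le I$. (Take $D$ to be multiplication by $\exp(-hx)$ on a suitable $L^2$ space.) Let $\Pi$ be the projection onto $e^\perp$, and put
$$c_l=\langle e,D(\Pi D)^{l-1}e\rangle=\big\langle D^{1/2}e,(D^{1/2}\Pi D^{1/2})^{l-1}D^{1/2}e\big\rangle,\qquad l\ge1 .$$
The second expression shows that $c_l$ is nonnegative and nonincreasing.

Repeated use of $D=(I-\Pi)D+\Pi D$ gives $k_i=\sum_{l=1}^ic_lk_{i-l}$ for $i\ge1$. Equivalently,
$$1-\sum_{l\ge1} c_lz^l=k_0\Big/\sum_{l\ge0} k_lz^l,\qquad 0\le z<1.$$
In particular $\sum c_l\le1$.

So $A$ is a positive multiple of $L^\top L$, where $L$ is lower triangular with diagonal entries $1$ and $L_{il}=-c_{i-l}$ for $i>l$. For $i>i'$,
$$(L^\top L)_{ii'}=-c_{i-i'}+\sum_{l=1}^{n-i}c_lc_{l+i-i'}\le0 .$$
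The vector $\sigma=L\mathbf 1$ is nonnegative and nonincreasing, so $(L^\top\sigma)_i=\sigma_i-\sum_{l\le n-i}c_l\sigma_{i+l}\ge0$. Thus $A$ has nonpositive off-diagonal entries and $A\mathbf 1\ge0$.

**Positivity.** Write $A=\lambda I-P$ with $\lambda>\|A\|$. Then $P$ has nonnegative entries and $\|P\|<\lambda$. With $Z=\operatorname{diag}(z_i)$ and $z_i=(\lambda+2w_i)^{-1}$,
$$-\log\det(A+2w)=\sum_i\log z_i+\sum_{l\ge1}\frac{\operatorname{tr}((ZP)^l)}{l},\qquad(A+2w)^{-1}=\sum_{l\ge0}(ZP)^lZ .$$
Passing to a principal submatrix only removes terms from these sums. Let $\nu\ge0$, $s<t$, and $g=x\mathbf 1$ with $x\ge0$. It follows that both
$$\Big(\frac{\det(A_s+2w)}{\det(A_t+2w)}\Big)^{-\nu/2}\quad\text{and}\quad\exp\Big(\tfrac12(Ag)^\top(A+2w)^{-1}Ag\Big)$$
are convergent nonnegative combinations of monomials $\prod z_i^{a_i}$ with $a_i\ge0$.

Each such monomial is a multiple of the Laplace transform of independent gamma variables. So both functions, normalised at $w=0$, are Laplace transforms of probability laws. The second one, normalised, is $L_0(A^{-1},g;w)$.

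Let $h\to0$ and apply the continuity theorem and Kolmogorov's extension theorem. We obtain nonnegative processes on $[0,T]$ with Laplace transforms
$$\Big(\frac{\det(I+2C_sw)}{\det(I+2C_tw)}\Big)^{-\nu/2}\qquad\text{and}\qquad L_0(C,x;w).\tag{13}$$

**Construction.** For constant $g$, add independent copies of these two processes, with $s=0$, $t=T$, $\nu=m$ and $x=|g|$. Since $C_T=0$, the sum has parameters $(K,g,m)$.

For general $g$, take $\nu=m-j$. The first transforms in (13) multiply over adjacent intervals $(s,t]$. So there is a curve-valued process $v_t$, with $v_0=0$, whose increments are independent and have these laws. Take it independent of $W$, and put
$$V_u=\Big|g(u)+\int_0^uk(u-r)\,dW_r\Big|^2+v_T(u).$$
The increment $v_T-v_t$ is independent of $\mathcal F_t$ and has transform $\det(I+2C_tw)^{-(m-j)/2}$. It vanishes almost surely at each time $u\le t$, so $V$ is adapted. Multiplying by the Gaussian formula (1) for $j$ columns gives (2). ∎

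## 6. Proof of the Corollary, and remarks

Let $K(t,s)=(t-s)^{H-1/2}F(t,s)$, with $F$ Lipschitz on the square and $F(t_0,t_0)$ invertible. We check that $K$ has $d$ tangent exponents equal to $H$, with $R=F(t_0,t_0)^{-1}$.

Replacing $F(t_0+\varepsilon x,s)$ by $F(t_0,s)$ changes $X_{t_0+\varepsilon x}$ by $O(\varepsilon)=o(\varepsilon^H)$ in $L^2$. After substituting $s=t_0+\varepsilon y$, dominated convergence shows that the kernel of the rescaled increment tends in $L^2(dy)$ to
$$\big((x-y)_+^{H-1/2}-(-y)_+^{H-1/2}\big)F(t_0,t_0).$$
The scalar factor is the Mandelbrot–Van Ness kernel of fBm. In the variable $s$ these kernels concentrate at $t_0$, so they tend weakly to $0$. Hence the covariances with $X_{t_0}$ vanish in the limit.

An fBm also has tangent exponent $H$. This follows from self-similarity, stationarity of increments, and $\operatorname{Cov}(B_{t_0},B_{t_0\pm\varepsilon}-B_{t_0})=O(\varepsilon+\varepsilon^{2H})$.

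Apply this to each component. Theorem B(i) then gives the third case of (a). The second case is classical. The first follows from Theorem A(ii), since $t^{H-1/2}$ is completely monotone for $H\le1/2$; for fBm it is the known result [10, 11].

In (b), the span of the functions $t\mapsto K(t,s)v$, with $s$ in any interval, is $\bigoplus_i e^{-x_it}\operatorname{range}(c_i)$. So the rank is $\sum\operatorname{rank}c_i$, and Theorem B(ii) applies. ∎

**A rough squared Bessel process.** Let $k(t)=t^{H-1/2}$ with $H<1/2$, and let $g$ be constant. The cumulants of $V_s-V_u$ are affine in $m$. For $m=1$ and $m=2$, Gaussian moment bounds show that the $l$-th cumulant is $O(|s-u|^{lH})$. The same bound therefore holds for all $m$. By Kolmogorov's criterion, for every $m\ge0$ the process has a version that is Hölder continuous of every order below $H$.

**What is not covered.** The theorems do not determine $\mathcal G(K)$ for every kernel. Examples left open are general scalar analytic kernels that are not completely monotone, and correlated rough components with different Hurst indices. We also do not classify all admissible input curves $g$ for non-integer $m$.
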